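# Asymptotic quasinormal modes of the noncommutative Schwarzschild black hole: diagonal strings and a quadratic counting law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high overtones of the noncommutative geometry inspired Schwarzschild black hole without approximating its metric, for every $\theta>0$ and every mass above the extremal one. The spectrum contains infinitely many strings of modes parallel to the diagonals $|\mathrm{Re}\,\omega|=\mathrm{Im}\,\omega$, and we give their asymptotic frequencies in closed form. At fixed angular momentum the number of modes with $|\omega|\le\Omega$ is asymptotic to $4\theta\Omega^2/\pi$, whatever the mass. The strings contain all but a vanishing fraction of these modes. Near the imaginary axis there are too few modes to form a sequence with spacing $2\pi T_H$. Thus neither the $\ln 3$ law proposed for this metric nor the law recently found for other regular black holes describes its asymptotic spectrum.

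## 1. Introduction

A perturbed black hole rings down through a discrete set of complex frequencies, its quasinormal modes. For the Schwarzschild metric the strongly damped ones approach
$$\omega_n=T_H\ln3+2\pi iT_H\left(n+\tfrac12\right),\tag{1.1}$$
where $T_H$ is the Hawking temperature. Hod connected the $\ln 3$ with area quantization [1], and Motl and Neitzke derived it from the monodromy around the singularity [2]. One may therefore ask what replaces (1.1) when there is no singularity.

The noncommutative geometry inspired black hole [3] is a natural test case. Its source is a Gaussian of width of order $\sqrt\theta$, and its centre is regular. Giri [4] obtained (1.1) for it, with a $\theta$-dependent temperature. That calculation treats $r^2/4\theta$ as large even near $r=0$, which restores the singularity, and the removal of this assumption was left open. Lan and Wang [5] observed that the exact metric function is entire, with ever more complex zeros at large $|r|$, and considered an approximation with Schwarzschild-like Stokes lines. Batic and Dutykh [6] computed modes numerically.

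For other regular black holes, Della Rocca, Pani and Sanna [7] recently obtained a universal law: $\mathrm{Re}\,\omega_n\to0$, with spacing $2\pi T_H$. Their derivation needs a power-law singularity of the metric at finite complex $r$, so it does not cover the metric of [3]. Both their law and (1.1) give a mode count that grows linearly with frequency at fixed angular momentum (see [8]). Faster growth is known in potential scattering, where a Gaussian potential has a quadratic resonance count [9,10]. Those theorems require super-exponential decay, which black hole potentials do not have.

Here we treat the exact metric. Fix $\theta>0$, a mass $M$ above the extremal value, and the angular momentum $l$. Put $\mu=M/\sqrt\theta$ and
$$\tau_m=m(m+1)\ln\Big(1+\frac1m\Big),\qquad c_m=\mu^2\tau_m^2+\frac{\tau_m}2+m(m+1)\Big(\ln\frac{2\mu}{\sqrt\pi}-\mu^2\Big).$$
We prove three statements. Modes are counted with multiplicity, outside a fixed large disc.

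**(I)** For each integer $m\ge1$ and all large integers $j$ there are quasinormal frequencies $\omega_{m,j}$ and $-\bar\omega_{m,j}$ with
$$\boxed{\ \omega_{m,j}=\frac{\sqrt{(2j+1)\pi i\,m(m+1)-c_m}}{2\sqrt\theta}-\frac{iM\tau_m}{2\theta}+O(1/j)\ }\tag{1.2}$$
where the root is the principal one. For any constant $D$, these strings contain all but $O(\Omega)$ of the modes with $|\omega|\le\Omega$ and $|\mathrm{Re}\,\omega|\le\mathrm{Im}\,\omega+D$.

**(II)** The number of all modes with $|\omega|\le\Omega$ is
$$\boxed{\ N(\Omega)=\frac{4\theta}{\pi}\,\Omega^2+o(\Omega^2)\ }\tag{1.3}$$
and the $m$-th pair of strings carries the fraction $1/[m(m+1)]$ of them. These fractions sum to one.

**(III)** In some sector around the imaginary axis, the number of modes with $\mathrm{Re}\,\omega\ge0$ and $|\omega|\le\Omega$ is at most $a\,\Omega/(2\pi T_H)+O(1)$, with a constant $a<1$.

Section 2 describes the black hole and defines its modes. Section 3 analyses the wave equation on the horizon side, and Section 4 does so in the Gaussian tail. Section 5 combines the two to prove (I)–(III), and Section 6 is a discussion.

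## 2. The black hole and its quasinormal modes

The metric of [3] is
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),\qquad f=1-\frac{4M}{\sqrt\pi\,r}\,\gamma\Big(\frac32,\frac{r^2}{4\theta}\Big),\tag{2.1}$$
with $\gamma$ the lower incomplete gamma function. In terms of $z=r/2\sqrt\theta$ and $A=2\mu/\sqrt\pi$,
$$f=1+Ae^{-z^2}-A\int_0^1e^{-s^2z^2}ds=1-\frac\mu z+G(z),\qquad G=Ae^{-z^2}+\frac\mu z\,\mathrm{erfc}\,z .\tag{2.2}$$
For $M>M_0\approx1.904\sqrt\theta$ there are two positive zeros $z_-<z_h$, both simple [3,6]. We write
$$\kappa=\tfrac12f_z(z_h)=4\pi\sqrt\theta\,T_H,\qquad \beta=\pi/\kappa .$$
The tortoise coordinate $x=\int dz/f$ is normalized by $x-z-\mu\ln(z-\mu)\to0$ as $z\to+\infty$. A prime means $d/dx$.

With time dependence $e^{i\omega t}$, set $\lambda=-2i\sqrt\theta\,\omega$ and $\varphi=\arg\lambda$. Damped modes have $\mathrm{Re}\,\lambda>0$. The radial equation is
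$$\psi''=(\lambda^2+V)\psi,\qquad V=f\Big[\frac{l(l+1)}{z^2}+\sigma\frac{f_z}{z}\Big].\tag{2.3}$$
The massless scalar has $\sigma=1$. We allow any real $\sigma\ne0$, which includes the spin-two potential of [6].

Throughout, $|\lambda|$ is large. The letters $C,c$ denote positive constants independent of $\lambda$, and $W(u,v)=uv'-u'v$.

We shall often use a standard estimate [11]. Take a path from $x$ to infinity along which $\mathrm{Re}(\lambda\tilde x)$ does not decrease, and let $\nu=|\lambda|^{-1}\int|V\,d\tilde x|$ be finite. Then (2.3) has a solution $e^{-\lambda x}h$ with
$$h=1+\int_x^\infty KVh\,d\tilde x,\qquad K=\frac{1-e^{-2\lambda(\tilde x-x)}}{2\lambda},\qquad h'=-\int_x^\infty e^{-2\lambda(\tilde x-x)}Vh\,d\tilde x .\tag{2.4}$$
Since $|K|\le1/|\lambda|$, iteration gives $|h-1|\le e^\nu-1$. The same holds with $\lambda\to-\lambda$.

On the real line this defines four solutions:

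| | $x\to-\infty$ | $x\to+\infty$ |
|---|---|---|
| $\mathrm{Re}\,\lambda\le0$ | $\psi_h\sim e^{-\lambda x}$ | $\psi_+\sim e^{\lambda x}$ |
| $\mathrm{Re}\,\lambda\ge0$ | $\psi_o\sim e^{\lambda x}$ | $\psi_-\sim e^{-\lambda x}$ |

In their respective half-planes,
$$J:=W(\psi_h,\psi_+)=2\lambda+O(1),\qquad \alpha:=\frac{W(\psi_-,\psi_o)}{2\lambda}=1+O(1/\lambda).\tag{2.5}$$
The quasinormal modes are the poles of the continued Green function [12], that is, the zeros of the continuation of $J$ to the plane cut along $\lambda\ge0$. They are symmetric under $\lambda\to\bar\lambda$. We continue through $\mathrm{Im}\,\lambda>0$ and slightly past the cut. A zero with $\mathrm{Im}\,\lambda>0$ gives the mode $\omega=i\bar\lambda/2\sqrt\theta$, which has $\mathrm{Re}\,\omega>0$, and its mirror image $-\bar\omega$.

Far to the left, $z$ and $V$ are holomorphic functions of $e^{2\kappa x}$, so they have period $i\beta$. The solutions $\psi_h$ and $\psi_o$ equal $e^{\mp\lambda x}$ times Frobenius series in $e^{2\kappa x}$. This continues $\psi_h$ to all $\lambda\notin\kappa\mathbb N$. Put
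$$q=e^{i\beta\lambda},\qquad\psi_1(x)=q\,\psi_-(x+i\beta).$$
We have $\psi_-=\alpha\psi_h+\tilde\alpha\psi_o$ for some $\tilde\alpha$, and hence $\psi_1=\alpha\psi_h+q^2\tilde\alpha\psi_o$. Therefore
$$F:=\alpha(1-q^2)J=W(\psi_1-q^2\psi_-,\ \psi_+).\tag{2.6}$$
This is an exact version of the horizon monodromy condition of [2]. The rest of the paper locates the zeros of $F$.

## 3. Asymptotic analysis on the horizon side

We first estimate $B(\lambda)=W(\psi_1,\psi_-)$. As in above-barrier reflection [13], it is governed by the complex singularities of $V(x)$. Here these are points where $z$ reaches infinity at finite $x$.

### 3.1 Form of the singularities

Put $\zeta=z^2$. By (2.2), $f$ is bounded on every half-plane $\mathrm{Re}\,\zeta\ge\text{const}$. For $\mathrm{Re}\,\zeta<0$ the integral in (2.2) has modulus at most $|e^{-\zeta}|/|\mathrm{Re}\,\zeta|$, and so does its $\zeta$-derivative. Hence, uniformly as $\mathrm{Re}\,\zeta\to-\infty$,
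$$f=Ae^{-\zeta}(1+o(1)),\qquad f_z=-2zf\,(1+o(1)).\tag{3.1}$$
On a half-plane $\mathrm{Re}\,\zeta<-Z$, with $Z$ large, choose a branch of $z$ and integrate horizontally to the left:
$$y(\zeta)=\int_\zeta^{\zeta-\infty}\frac{d\tilde\zeta}{2zf}=-\frac{1+o(1)}{2zf}.\tag{3.2}$$
Along a solution of $z'=f(z)$ the sum $x+y$ is constant, and $d\zeta/d\ln y=1+o(1)$. Suppose that at $x=x_a$ the solution has $\mathrm{Re}\,\zeta<-2Z$ and $y=y_a$. It then continues to all the points
$$x=x_a+y_a-y,\qquad0<|y|\le3|y_a|,\quad|\arg(y/y_a)|\le2\pi,\tag{3.3}$$
because $\zeta$ stays in the half-plane there. It blows up as $y\to0$, with $\zeta=(1+o(1))\ln|y|$.

Now let $z(x)$ be holomorphic in an open half-disc, and suppose that it does not extend to the centre $x_*$. Then $z$ is unbounded along the inner normal at $x_*$, since otherwise the local existence theorem would extend it. So $z'=f$ is also unbounded there. We can thus pick $x_a$ on the normal, close to $x_*$, with $\mathrm{Re}\,\zeta<-2Z$.

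The disc $|x-x_a|<|x_*-x_a|$ contains no blow-up point, so $|y_a|\ge|x_*-x_a|$. If $x_a+y_a\ne x_*$, the whole segment $[x_a,x_*]$ lies in (3.3) and $z$ is bounded on it, a contradiction. Thus $x_*=x_a+y_a$.

It follows that $z$ continues all round $x_*$, to a slit disc. With $\xi=x-x_*=-y$, equations (3.1) and (3.2) give
$$V=-2\sigma f^2(1+o(1))=\frac{\sigma\,(1+o(1))}{2\xi^2\ln(1/|\xi|)}\qquad(\xi\to0).\tag{3.4}$$

### 3.2 The nearest singularities

Let $S$ be the strip $-\beta\le\mathrm{Im}\,x\le0$. The function $z(x)$ is holomorphic near both edges of $S$ and far to the left. Fix $\varphi_0\in(-\pi/2,\pi/2)$, and call $\mathrm{Re}(e^{i\varphi_0}x)$ the level of $x$. Let $L$ be the supremum of the levels below which $z$ is holomorphic in $S$.

This supremum is finite. Otherwise periodicity would make $z$ entire. As a nonconstant solution of $z'=f(z)$ it omits $z_-$ and $z_h$, which would contradict Picard's theorem.

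Also, $z\ne0$ at every regular point of level at most $L$. From a zero, $z$ would stay real and negative along the horizontal ray to the left, whereas it must tend to $z_h$. So $V$ is holomorphic at all these points.

By compactness, the segment of level $L$ contains a singular point. By Section 3.1 it contains only finitely many, $x_1,\dots,x_p$, ordered upwards, and each has the form (3.4). For some small $\delta>0$, $V$ is then holomorphic below level $L+2\delta$, apart from slits leaving the $x_j$ in the direction $e^{-i\varphi_0}$.

### 3.3 The Wronskian

Consider the following contour.

1. It comes from $+\infty$ along the lower edge of $S$, as far as level $L+\delta$.
2. It runs straight to $x_1$, and then straight to $x_p$.
3. It runs straight to the point of level $L+\delta$ on the real axis, and returns along that axis to $+\infty$.

Let $\Gamma$ be this contour shifted to the left by $1/|\lambda|$. For $|\varphi-\varphi_0|\le\eta$, with $\eta$ small, $\mathrm{Re}(\lambda x)$ first decreases and then increases along $\Gamma$. Its minimum is $\min_j\mathrm{Re}(\lambda x_j)+O(1)$. By (3.4),
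$$\nu=|\lambda|^{-1}\int_\Gamma|V\,dx|=O(1/\ln|\lambda|).$$

Apply (2.4) to $\psi_1$ and $\psi_-$ on the two halves of $\Gamma$, and evaluate their Wronskian at the minimum. With $\mathcal M=\max_j|e^{-2\lambda x_j}|$ this gives
$$B=-\int_\Gamma e^{-2\lambda x}V\,dx+O(|\lambda|\nu^2\mathcal M).$$
Deform $\Gamma$ into clockwise loops around the slits, plus pieces of level at least $L+\delta$. The latter are exponentially small compared with $\mathcal M$. On each loop, rescale $\xi$ by $\lambda$ and use (3.4). Dominated convergence allows us to replace $\ln(1/|\xi|)$ by $\ln\lambda$. The clockwise integral of $e^{-2\lambda\xi}\xi^{-2}$ is $4\pi i\lambda$, so
$$B=-\frac{2\pi i\sigma\lambda}{\ln\lambda}\Big[\sum_{j=1}^pe^{-2\lambda x_j}+o(\mathcal M)\Big],\qquad|\varphi-\varphi_0|\le\eta .\tag{3.5}$$

We need two consequences of (3.5). First, the functions
$$s\mapsto \frac{B(\lambda+s)\ln\lambda}{\lambda\,\mathcal M(\lambda)}$$
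form a normal family as $\lambda\to\infty$. Every limit is a nonzero combination of the linearly independent functions $e^{-2sx_j}$. By Hurwitz's theorem, $B$ has at most a fixed number $N_0$ of zeros in any unit disc. Dividing out those zeros gives
$$e^{-C|\lambda|}d(\lambda)^{N_0}\le|B(\lambda)|\le e^{C|\lambda|},\tag{3.6}$$
where $d(\lambda)$ is the smaller of 1 and the distance to the nearest zero of $B$.

Second, $|\mathrm{Re}\,\lambda(x_i-x_j)|=|x_i-x_j|\,|\lambda\sin(\varphi-\varphi_0)|$. One term of (3.5) therefore dominates, except within a bounded distance of the ray $\varphi=\varphi_0$.

Finitely many such sectors cover $-\pi/8\le\varphi\le\pi/3$. In this range (3.6) holds, the zeros of $B$ lie near finitely many rays, and only $O(\Lambda)$ of them have $|\lambda|\le\Lambda$.

## 4. Asymptotic analysis of the Gaussian tail

In this section $-\pi/8\le\varphi\le\pi/3$.

### 4.1 Expansion in powers of the Gaussian

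Define the Schwarzschild radial variable $\rho=\mu+w$ by $x=\rho+\mu\ln w$. Let $\Sigma$ be the region $|w|\ge X$, $|\arg w|\le\pi/3$, with $X$ large.

Some saddle points will lie where the Gaussian is large. To reach them, we replace $G$ by $gG$ with a complex coupling $g$, and work in
$$\mathcal D=\{(\rho,g):\rho\in\Sigma,\ |\epsilon|\le\tfrac18\},\qquad\epsilon=gAe^{-\rho^2}.$$
The physical value is $g=1$. Integrals in this subsection run horizontally to the right in $\rho$. They stay in $\mathcal D$, because
$$|\epsilon(\rho+s)|\le|\epsilon(\rho)|\,e^{-s|\rho|}\qquad(s\ge0).\tag{4.1}$$

The expansion of erfc [11] gives $G=Ae^{-z^2}(1+O(z^{-2}))$ and $G_z=-2zG\,(1+O(z^{-2}))$ for $|\arg z|\le\pi/2$. Put $U=e^{z^2-\rho^2}-1$. From $z'=1-\mu/z+gG$ and $\rho'=1-\mu/\rho$ we obtain
$$\frac{dU}{d\rho}=\frac{2(1+U)\,[\,z-\rho+zgG(z)\,]}{1-\mu/\rho}=2\rho\epsilon+Y .$$
For $|U|\le\frac12$ the term $Y$ is holomorphic and satisfies $|Y|\le C(|\epsilon|+|U|)$. Hence $|\partial_UY|\le C$ for $|U|\le\frac14$.

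By (4.1), the map $U\mapsto-\epsilon-\int_\rho^\infty Y\,d\tilde\rho$ is a contraction on the ball $\sup|U/\epsilon|\le2$ once $X$ is large. Its fixed point is holomorphic on $\mathcal D$ and satisfies $U=-\epsilon+O(\epsilon/\rho)$. At $g=1$ it gives the physical $z(x)$, by our normalization of $x$. Thus $gG=\epsilon/(1-\epsilon)+O(\epsilon/\rho)$, and (2.3) gives
$$V=V_0(\rho)-\frac{2\sigma\epsilon}{(1-\epsilon)^2}+O(\epsilon/\rho),\tag{4.2}$$
where $V_0=O(\rho^{-2})$ is the Schwarzschild potential.

Since $\mathrm{Re}(\lambda x)$ increases along our paths, (2.4) defines $\psi_-=e^{-\lambda x}h$ on $\mathcal D$, with $h=1+O(1/\lambda\rho)$. Let $h_0$ be its value at $g=0$. Then
$$h-h_0=\int K(V-V_0)h\,d\tilde x+\int KV_0(h-h_0)\,d\tilde x .$$
Iteration gives $h-h_0=O(\epsilon/\lambda\rho)$. Substituting this back and using (4.2),
$$h^{-2}-h_0^{-2}=4\sigma\int K\frac{\epsilon}{(1-\epsilon)^2}\,d\tilde x+O\Big(\frac{\epsilon}{\lambda\rho^2}\Big).\tag{4.3}$$

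Expand $h^{-2}=\sum_{k\ge0}g^kH_k$. We have $\epsilon/(1-\epsilon)^2=\sum_kk\epsilon^k$. With $\tilde\rho=\rho+s$ and $\tilde x-x=s(1+O(1/\rho))$,
$$\int Ke^{-k\tilde\rho^2}d\tilde x=\frac{e^{-k\rho^2}}{2\lambda}\Big[\frac1{2k\rho}-\frac1{2k\rho+2\lambda}+O(\rho^{-2})\Big].$$
Cauchy's estimate in $g$, on the circle $|\epsilon|=\frac18$, controls the error term of (4.3). For each fixed $k\ge1$ we find
$$H_k=A^ke^{-k\rho^2}\Big[\frac{\sigma}{\rho(k\rho+\lambda)}+O\Big(\frac1{\lambda\rho^2}\Big)\Big]\quad\text{on all of }\Sigma .\tag{4.4}$$
At $g=1$ the same estimate bounds the remainder:
$$h^{-2}-\sum_{k<n}H_k=O\Big(\frac{e^{-n\rho^2}}{\lambda\rho}\Big)\quad\text{where }|Ae^{-\rho^2}|\le\tfrac1{16}.\tag{4.5}$$

### 4.2 The outgoing solution

Set $g=1$, and let $x_b$ be the real point with $w=X$. For $\varphi>\pi/4$, $\psi_+$ is obtained by rotating the path in (2.4) to a ray whose angle lies between $\pi/2-\varphi$ and $\pi/4$. Reduction of order along that ray gives
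$$\psi_+=R\,\psi_-+2\lambda\,\psi_-\int_{x_b}^x\frac{d\tilde x}{\psi_-^2},\qquad R=-2\lambda\int_{x_b}^\infty e^{2\lambda x}h^{-2}dx .\tag{4.6}$$

To continue $R$ to smaller $\varphi$, split $h^{-2}=H_0+(h^{-2}-H_0)$.

- The second part has Gaussian decay, so its ray can be turned down to the real axis.
- In the first part, turn the ray up to $w=X+se^{3\pi i/4}$. There (2.4) still gives $h_0=1+O(1/\lambda)$, because the horizontal paths keep $|w|\ge X/\sqrt2$.

Both integrals now converge for $-\pi/8\le\varphi\le\pi/3$, and they provide the analytic continuation. The $H_0$ part is $O(e^{C|\lambda|})$, and $|R|\le e^{C|\lambda|^2}$.

Insert (4.6) in (2.6), and evaluate the second Wronskian at $x_b$:
$$F=RB+2\lambda\Big[\frac{\psi_1(x_b)}{\psi_-(x_b)}-q^2\Big]=RB+O(e^{C|\lambda|}).\tag{4.7}$$
The bound on $\psi_1(x_b)$ is Gronwall's inequality along a fixed path that starts on the lower edge of $S$ and crosses $S$ far to the left.

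### 4.3 Saddle points

The contribution of $H_k$ to $R$ has the exponent $\Psi_k=2\lambda x-k\rho^2$, with
$$\frac{d\Psi_k}{dw}=2\Big(1+\frac\mu w\Big)(\lambda-kw).\tag{4.8}$$
The saddle is exactly at $w=\lambda/k$, where $\Psi_k$ takes the value
$$\Phi_k=\frac{\lambda^2}k+2\mu\lambda\ln\frac\lambda k-k\mu^2 .$$
Define
$$E_k=\sqrt k\,A^ke^{\Phi_k},\qquad\tau=-\frac{\mathrm{Re}\,\lambda^2}{2\mu\,\mathrm{Re}\,\lambda}.$$
Direct calculation gives
$$\frac{E_m}{E_{m+1}}=e^{Q_m},\qquad Q_m=\frac{(\lambda+\mu\tau_m)^2-c_m}{m(m+1)},\qquad\mathrm{Re}\,Q_m=\frac{2\mu(\tau_m-\tau)\,\mathrm{Re}\,\lambda}{m(m+1)}+O(1).\tag{4.9}$$
Note that $m<\tau_m<m+1$.

Fix an integer $n\ge2$ and assume $\tau\le n/2$. This forces $\varphi\le\pi/4+O(1/|\lambda|)$. It also gives
$$E:=\max_{k<n}|E_k|\ge|E_1|\ge e^{c|\lambda|\ln|\lambda|},\tag{4.10}$$
so terms of size $e^{C|\lambda|}$ are negligible.

*The remainder.* Integrate (4.5) along the arc $|w|=X$, then along the ray $w=se^{i\varphi}$ up to $\lambda/n$, and then horizontally. On the ray,
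$$\mathrm{Re}\,\rho^2=2\mu s\cos\varphi\Big(1-\frac{s\tau}{|\lambda|}\Big)+\mu^2\ge\mu s\cos\varphi .$$
So (4.5) holds on this path, and between it and the real axis. Also on the ray,
$$\frac{d}{ds}\mathrm{Re}\,\Psi_n=2\mu\cos\varphi\,(|\lambda|-ns)\Big(\frac1s-\frac{2\tau}{|\lambda|}\Big)\ge0 .\tag{4.11}$$
Beyond the saddle, (4.8) gives Gaussian decay. The remainder therefore contributes $O(|\lambda E_n|)+O(e^{C|\lambda|})$. This is exponentially small compared with $E$, by (4.9) and $\tau\le n/2<\tau_{n-1}$.

*The terms $1\le k<n$, for $\varphi$ close to $\pi/4$.* Follow the arc $|w|=X$, then the ray $w=se^{i\pi/3}$ up to the height of the saddle, and then the horizontal line through the saddle. On the ray $ks\le2|\lambda|\sin\varphi/\sqrt3$, and so
$$\mathrm{Re}(2\lambda w-kw^2)\le s|\lambda|\Big(\cos\varphi-\frac2{\sqrt3}\sin\varphi\Big)\le-cs|\lambda| .$$
The other terms of $\mathrm{Re}\,\Psi_k$ are at most $C|\lambda|\ln s$. Hence the arc and the ray contribute $O(e^{C|\lambda|})$.

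On the horizontal line $w=\lambda/k+s$, equation (4.8) gives $\Psi_k=\Phi_k-ks^2(1+O(1/\lambda))$. The bracket in (4.4) equals $\sigma k/2\lambda^2$, with relative error $O((1+|s|)/|\lambda|)$. The Gaussian integral then yields
$$-2\lambda\int e^{2\lambda x}H_k\,dx=-\frac{\sigma\sqrt\pi}{\lambda}E_k\,(1+O(1/\lambda))+O(e^{C|\lambda|}).\tag{4.12}$$

*The range $\varphi\le\pi/4-\eta$.* Here $\tau\le-c|\lambda|$, so $E_1$ dominates exponentially and it suffices to take $n=2$. For $H_1$ use the ray $w=se^{i\varphi}$ up to $\lambda$, followed by the horizontal line. By (4.11) with $n=1$ and by (4.8), the integrand has Gaussian decay on both sides of the saddle. So (4.12) holds for $k=1$.

Altogether, uniformly for $\tau\le n/2$,
$$R=-\frac{\sigma\sqrt\pi}\lambda\Big[\sum_{k=1}^{n-1}E_k+O(E/|\lambda|)\Big].\tag{4.13}$$

## 5. Asymptotic quasinormal frequencies

### 5.1 The diagonal strings

By (4.9), at any $\lambda$ all terms in (4.13) are exponentially small compared with $E$, except for at most two consecutive ones. The sum $E_m+E_{m+1}$ vanishes when $Q_m=(2j+1)\pi i$, that is, at
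$$\lambda_{m,j}=-\mu\tau_m+\sqrt{c_m+(2j+1)\pi i\,m(m+1)} .\tag{5.1}$$
For fixed $m$, consecutive points are a distance of order $1/|\lambda|$ apart, and $|dQ_m/d\lambda|$ is of order $|\lambda|$.

Draw discs of radius $C_1|\lambda|^{-2}$ around the points (5.1) with $m\le n-2$, and around the zeros of $B$. Outside these discs,
$$\Big|\sum_{k<n} E_k\Big|\ge cC_1E/|\lambda| ,$$
which dominates the error in (4.13) when $C_1$ is large. By (3.6) and (4.10) we then have $|RB|\ge e^{c|\lambda|\ln|\lambda|}$ outside the discs. This dominates the error in (4.7), so $F$ has no zeros there.

Each connected cluster of discs contains at most $N_0$ zeros of $B$ and at most one point (5.1). Its diameter is therefore $O(|\lambda|^{-2})$. By Rouché's theorem, the number of zeros of $F$ in the cluster equals the number of these points, counted with multiplicity.

Thus, in any region where $\tau$ is bounded above, the zeros of $F$ correspond one to one, within $O(|\lambda|^{-2})$, to the points (5.1) and the zeros of $B$. The latter number only $O(\Lambda)$ in $|\lambda|\le\Lambda$. The condition $|\mathrm{Re}\,\omega|\le\mathrm{Im}\,\omega+D$ bounds $\tau$ from above, and $|\lambda_{m,j}|^2$ is of order $j$. Substituting (5.1) in $\omega=i\bar\lambda/2\sqrt\theta$ gives (1.2) and proves (I).

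### 5.2 The counting law

We use a compactness theorem [14, Theorem 4.1.9]. If subharmonic functions on a domain are locally uniformly bounded above, then they either tend locally uniformly to $-\infty$ or have a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.

Apply it, as $\Lambda\to\infty$, to
$$u_\Lambda(\lambda)=\Lambda^{-2}\ln\big|\big((1-q^2)J\big)(\Lambda\lambda)\big|,\qquad-\pi/8<\varphi<\pi .$$
The required information is as follows.

- For $\varphi\le\pi/3$, the functions are locally bounded above, by (4.7) and $|R|\le e^{C|\lambda|^2}$.
- For $\varphi<\pi/4$, off finitely many rays, $u_\Lambda\to\mathrm{Re}\,\lambda^2$, by (3.6), (4.7) and (4.13).
- For $\pi/4+\eta\le\varphi\le\pi/2$, we have $|J|\le e^{C|\lambda|}$. To see this, apply (2.4) to $\psi_h$ along the direction $-e^{i(\pi/2-\varphi)}$ and to $\psi_+$ along $\arg w=\pi/4-\eta/2$. Then use Gronwall's inequality on a fixed connecting path.
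- For $\pi/2\le\varphi<\pi$, we have $u_\Lambda\to0$, by (2.5).

Any subsequential limit $u$ therefore equals $\mathrm{Re}\,\lambda^2$ for $\varphi<\pi/4$. For $\varphi>\pi/4$ it is nonpositive and vanishes on an open set, so it vanishes identically by the maximum principle. Hence $u_\Lambda\to u$, and the scaled zero-counting measures $\Delta u_\Lambda/2\pi$ converge weakly to $\Delta u/2\pi$.

The limit measure is carried by the ray $\varphi=\pi/4$, across which the normal derivative of $u$ jumps by $2|\lambda|$. Its mass in $|\lambda|\le1$ is $1/2\pi$. Summing over dyadic annuli, $J$ has $\Lambda^2/2\pi+o(\Lambda^2)$ zeros with $\mathrm{Im}\,\lambda>0$ and $|\lambda|\le\Lambda$. Adding the mirror images and setting $\Lambda=2\sqrt\theta\,\Omega$ gives (1.3).

By (5.1), the $m$-th string has $\Lambda^2/[2\pi m(m+1)]+O(\Lambda)$ points in $|\lambda|\le\Lambda$. This completes the proof of (II).

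### 5.3 Modes near the imaginary axis

Take $\varphi_0=0$ in Section 3. On the midline $\mathrm{Im}\,x=-\beta/2$, the function $z$ is real and decreases from $z_h$ to $z_-$. The singular points therefore avoid the midline and are symmetric about it. They have the form $L-i\beta/2\pm ib_j$, with $0<b_j<\beta/2$. The sum in (3.5) becomes
$$2qe^{-2\lambda L}P(\lambda),\qquad P(\lambda)=\sum_j\cos(2b_j\lambda).$$

Let $b=\max b_j$. An exponential sum with real frequencies, the extreme ones being $\pm2b$, has all its zeros in a horizontal strip. The number with $0\le\mathrm{Re}\,\lambda\le\Lambda$ is $2b\Lambda/\pi+O(1)$ [15].

The normal-family argument of Section 3.3 gives $|P|\ge ce^{2b|\mathrm{Im}\,\lambda|}$ outside small discs of fixed radius around these zeros. Rouché's theorem then pairs the large zeros of $B$ in $|\varphi|\le\eta$ with those of $P$, at distance $o(1)$. By Section 5.1 the same is true of the zeros of $F$.

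Every mode in this sector with $\mathrm{Im}\,\lambda\ge0$ is a zero of $F$. The number of such modes is therefore at most
$$\frac{2b}{\pi}\Lambda+O(1)=\frac{2b}{\beta}\cdot\frac{\Omega}{2\pi T_H}+O(1).$$
This is (III), with $a=2b/\beta<1$. In particular, no sequence of modes with bounded real part has asymptotic spacing $2\pi T_H$.

## 6. Discussion

For every $\theta>0$ and $M>M_0$, almost all overtones of the noncommutative black hole lie on the strings (1.2). Their real parts grow like $\sqrt j$ and do not approach $T_H\ln3$. The quantity that does have a limit is
$$\mathrm{Re}\,\omega_{m,j}-\mathrm{Im}\,\omega_{m,j}\ \longrightarrow\ \frac{M}{2\theta}\,m(m+1)\ln\Big(1+\frac1m\Big).$$
For the first string, which with its mirror image holds half of all modes, the limit is $(M/\theta)\ln2$. The count (1.3) thus determines $\theta$, and this offset then determines $M$. Neither depends on $l$ or $\sigma$.

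The derivation in [4] uses the Schwarzschild form of $f$ near the origin and towards imaginary infinity. The exact $f$ is regular at the origin and grows like $e^{|r|^2/4\theta}$ along the imaginary axis. Statement (III) shows that (1.1) fails as a result. It also shows that the law of [7] does not extend to all regular black holes with a de Sitter core. There is no conflict with [7], whose hypotheses exclude this metric.

The quadratic count has the same origin as Froese's result for a Gaussian potential [9]. The splitting into strings comes from the nonlinear relation between $r$ and the tortoise coordinate. This puts every power of the Gaussian into (4.2), and the $m$-th string is the interference of the powers $m$ and $m+1$.

Our estimates are not uniform in $m$, $l$ or $M/\sqrt\theta$. For a large black hole we expect (1.1) to remain a good approximation over a long intermediate range of overtones, as in the examples of [7], but we have not proved this. We have not located individually the $o(\Omega^2)$ modes that escape every region $|\mathrm{Re}\,\omega|\le\mathrm{Im}\,\omega+D$, nor evaluated the constants $b_j$. The extremal mass and the electromagnetic case $\sigma=0$ also need separate treatment.

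## References

[1] S. Hod, Phys. Rev. Lett. **81**, 4293 (1998).

[2] L. Motl and A. Neitzke, Adv. Theor. Math. Phys. **7**, 307 (2003).

[3] P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B **632**, 547 (2006).

[4] P. R. Giri, *Asymptotic quasinormal modes of a noncommutative geometry inspired Schwarzschild black hole*, arXiv:hep-th/0604188.

[5] C. Lan and Y.-F. Wang, Chin. Phys. C **47**, 025103 (2023), arXiv:2205.05935.

[6] D. Batic and D. Dutykh, *Quasinormal modes in noncommutative Schwarzschild black holes: a spectral analysis*, arXiv:2406.03353.

[7] M. Della Rocca, P. Pani and A. P. Sanna, *Can one hear the absence of a singularity?*, arXiv:2610.37028.

[8] J. L. Jaramillo, R. P. Macedo, O. Meneses-Rojas, B. Raffaelli and L. Al Sheikh, *A Weyl's law for black holes*, arXiv:2212.05570.

[9] R. Froese, J. Differential Equations **137**, 251 (1997).

[10] S. A. Stepin and A. G. Tarasov, Sb. Math. **200**, 1847 (2009).

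[11] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[12] E. W. Leaver, Phys. Rev. D **34**, 384 (1986).

[13] V. L. Pokrovskii and I. M. Khalatnikov, Sov. Phys. JETP **13**, 1207 (1961).

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

[15] R. E. Langer, Bull. Amer. Math. Soc. **37**, 213 (1931).
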